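\documentclass[a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{thmintro}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{dfn}{Definition}
\newcommand{\Rev}{\operatorname{Rev}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Selling to a Unit-Demand Buyer:\\ An Exact Test for Uniform Pricing\\ and the Optimal Mechanism for Three Uniform Items}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hashimoto, Kuwahara and Nonaka (2025) proved that one common price is the optimal way to sell $n$ items to a unit-demand buyer with independent $U[c,c+1]$ values exactly when $c$ is at most a threshold $c_n^*$. We extend this theorem in two directions. First, we replace the uniform distribution by a nonparametric class that contains all shifted beta distributions with parameters at least one, and we allow the items to follow different powers of a common CDF. For every $n$, uniform pricing is optimal if and only if one explicit inequality holds. This inequality is not sufficient for all log-concave densities. For all of them, however, the elasticity of the density at the highest value decides optimality when there are many i.i.d.\ items, except when that elasticity equals $-1$. Second, we go past the threshold. For three $U[c,c+1]$ items we find an optimal mechanism for every $c$. It has at most ten offers.
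\end{abstract}

\section{Introduction}
A seller of substitutes can charge the same price for each of them, or she can also offer discounted lotteries to buyers who care little about which item they get. Duality characterizes when the first policy maximizes revenue, but it does so through a stochastic dominance relation between multidimensional measures. For a given distribution this relation is hard to check, and when it fails it does not say which lotteries to offer.

Hashimoto, Kuwahara and Nonaka (2025), henceforth HKN, obtained an explicit answer for one family. With $n$ independent $U[c,c+1]$ values, uniform pricing is optimal if and only if $c\le c_n^*$. Equivalently, the best uniform price $p$ must satisfy $(n+1)(c+1-p)\ge c+1$. For other distributions they give a sufficient condition, scale monotonicity, which asks that the elasticity of the CDF be nondecreasing. This leaves two questions. What is the exact condition when values are not uniform? What is optimal when $c>c_n^*$?

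We answer the first question for a broad class of distributions and every $n$, and the second for three items. Both proofs begin by reducing a deviation from the candidate mechanism to a function of the differences between the buyer's values. They then reduce the resulting multidimensional inequality to a sign condition in one variable.

\subsection{Our results}
Let item $i$ have CDF $F^{\alpha_i}$ on $[a,b]$, where $\alpha_i\ge1$ and $F$ has a log-concave density $f$. Put $A=\sum_i\alpha_i$, let $g$ be the joint density, and let $p$ be the best uniform price. We call $F$ \emph{admissible} if $F/f$ is convex and $(1-F^A)F/f$ is single-peaked. Beta and upper-truncated gamma distributions with shape parameters at least one are admissible for every $A$, and so are their shifts.

\begin{thmintro}
Let $F$ be admissible. For every $n\ge2$, uniform pricing is optimal if and only if
\[ p\,g(p,\dots,p)\le n\int_p^b g(t,\dots,t)\,dt. \]
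\end{thmintro}

For $U[c,c+1]$ the inequality reads $p\le n(c+1-p)$, which is the condition of HKN. The second result needs no admissibility.

\begin{thmintro}
Let the values be i.i.d.\ with a log-concave density $f$ on $[a,b]$, and let $\varepsilon_b=\lim_{x\uparrow b}xf'(x)/f(x)$. If $\varepsilon_b>-1$, uniform pricing is optimal for all large $n$. If $\varepsilon_b<-1$, it is suboptimal for all large $n$.
\end{thmintro}

The third result completes the uniform case for three items.

\begin{thmintro}
Let three values be i.i.d.\ $U[c,c+1]$ with $c>c_3^*=(11-\sqrt{33})/4$. There is an optimal mechanism that sells each item at a common price, together with either the permutations of one lottery $(1-2q,q,q)$, or the lottery $(\frac13,\frac13,\frac13)$ and the permutations of $(\frac23,\frac13,0)$. The prices and $q$ are given by \eqref{eq:balance} and \eqref{eq:moment} below.
\end{thmintro}

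\subsection{Related work}
Thanassoulis (2004) showed for two substitutes that adding a slightly discounted lottery can raise revenue. Our necessity argument is an $n$-item version of that perturbation. Pavlov (2011a) solved the two-item $U[c,c+1]$ problem for every $c$, and Thirumulanathan, Sundaresan and Narahari (2019) allowed intervals of different lengths. Theorem \ref{thm:three} is the three-item counterpart of Pavlov's solution. The reduction to value differences goes back to Pavlov (2011a, 2011b) and also underlies the pushed measure of HKN.

For any number of items, Haghpanah and Hartline (2014, 2021) give sufficient conditions in terms of value ratios, from which HKN derive scale monotonicity. We borrow the constant-quantile paths of Haghpanah and Hartline. Their argument signs a term at each level of the highest value. In ours the term may have the wrong sign at low levels, and log-concavity lets us offset it against higher levels. Admissibility makes $xf(x)/F(x)$ nonincreasing, so the only admissible distributions that are scale monotone are the power distributions on $[0,b]$.

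We write revenue through the transformed measure of Manelli and Vincent (2006) and Daskalakis, Deckelbaum and Tzamos (2017), which Kash and Frongillo (2016) applied to unit demand. For an additive buyer with $U[0,1]$ values, Giannakopoulos and Koutsoupias (2018) found the optimum for up to six items, and Basford and Condorelli (2026) for any number. The equation that prices our two-item lottery is analogous to the slice conditions of Giannakopoulos and Koutsoupias.

\section{Model}
One buyer has independent values $x=(x_1,\dots,x_n)\in X=[a,b]^n$, where $n\ge2$ and $0\le a<b<\infty$. The value $x_i$ has CDF $F^{\alpha_i}$ with $\alpha_i\ge1$, and $A=\sum_i\alpha_i$. Throughout, $F$ has a log-concave density $f$ that is positive on $(a,b)$ and extended continuously to the endpoints. At a kink, primes denote right derivatives. Let $f_i=\alpha_ifF^{\alpha_i-1}$ and $g(x)=\prod_if_i(x_i)$, and put
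\[
\rho=\frac Ff,\qquad h=fF^{A-1},\qquad H(t)=\int_t^bh=\frac{1-F(t)^A}{A},\qquad \phi=h\rho^{1-n}=f^nF^{A-n}.
\]
Thus $\phi(t)$ is a constant multiple of $g(t,\dots,t)$. The left and right tail integrals of a log-concave function are log-concave (Bagnoli and Bergstrom, 2005). Hence $f_i$, $h$ and $\phi$ are log-concave, $\rho$ is nondecreasing, and $H/h$ is nonincreasing.

A mechanism is a menu of priced lotteries, each delivering at most one item. The buyer may also buy nothing. Her utility $u$ is nonnegative and convex, and it satisfies
\begin{equation}\label{eq:ic}
u(x)-u(x')\le\max_j\,(x_j-x'_j)_+ .
\end{equation}
Her allocation is $\nabla u$ almost everywhere (Rochet, 1985). Integration by parts gives
\begin{equation}\label{eq:rev}
\Rev(u)=\int_X(x\cdot\nabla u-u)\,g\,dx=\int_Xu\,d\mu .
\end{equation}
The finite signed measure $\mu$ has surface density $bg$ on each face $x_j=b$, surface density $-ag$ on each face $x_j=a$, and density $-Sg$ in the interior, where
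\[
S(x)=n+1+\sum_j\varepsilon_j(x_j),\qquad \varepsilon_j(t)=\frac{tf_j'(t)}{f_j(t)}.
\]

\emph{Uniform pricing} offers every item at the same price $t$ and earns $AtH(t)$. Since $t-H(t)/h(t)$ is strictly increasing and $h(a)=0$, the best uniform price is the unique $p\in(a,b)$ with
\begin{equation}\label{eq:foc}
p\,h(p)=H(p).
\end{equation}
We say that uniform pricing is optimal if no mechanism earns more than this price does.

\section{The results for general distributions}\label{sec:general}
\subsection{An exact test}
\begin{dfn}
$F$ is admissible if $\rho$ is convex on $(a,b)$ and $H\rho$ is single-peaked, that is, first nondecreasing and then nonincreasing.
\end{dfn}

Shifting or rescaling the support preserves admissibility. The next proposition supplies examples.

\begin{prop}\label{prop:examples}
Let $f(x)\propto x^{\nu}(b-x)^{\nu'}e^{-\gamma x-\gamma'x^2}$ on $[0,b]$, with $\nu,\nu',\gamma,\gamma'\ge0$. Then $F$ is admissible for every $A$.
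\end{prop}

\begin{thm}\label{thm:test}
Let $F$ be admissible. Uniform pricing is optimal if and only if
\begin{equation}\label{eq:test}
p\,\phi(p)\le n\int_p^b\phi(t)\,dt .
\end{equation}
\end{thm}

The exponents enter \eqref{eq:test} only through their sum. Among all deviations, the seller needs to examine just one: a small discount on the lottery that gives each item probability $1/n$.

\subsection{Analysis of the test}
The threshold structure found by HKN holds throughout the class.

\begin{cor}\label{cor:shift}
Let $F$ be admissible on $[0,b]$, and add $c\ge0$ to every value. The set of $c$ for which uniform pricing is optimal is either empty or a bounded interval $[0,c^*]$.
\end{cor}

HKN show that $c_n^*\to\infty$, so with uniform values enough variety always makes one price optimal. In general this depends on the density at the top of the support.

\begin{thm}\label{thm:many}
Let the values be i.i.d.\ with any log-concave density $f$ on $[a,b]$, and let $\varepsilon_b=\lim_{x\uparrow b}xf'(x)/f(x)\in[-\infty,\infty)$. Uniform pricing is optimal for all sufficiently large $n$ if $\varepsilon_b>-1$, and suboptimal for all sufficiently large $n$ if $\varepsilon_b<-1$.
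\end{thm}

For example, let $f(x)=6x(1-x)$. With two items, $p=1/2$ and \eqref{eq:test} reads $9/8\le6/5$, so uniform pricing is optimal. Since $\varepsilon_b=-\infty$, it is suboptimal with many items.

One might hope that log-concavity alone makes \eqref{eq:test} sufficient for every $n$. This is false.

\begin{prop}\label{prop:counter}
Let two values be i.i.d.\ with density $f(x)=\frac45e^{x-3}$ on $[3-\ln\frac43,\,3+\ln2]$. Then \eqref{eq:test} holds, but uniform pricing is not optimal.
\end{prop}

\subsection{Proof sketch}
Both theorems follow from the next two propositions, neither of which assumes admissibility.

\begin{prop}\label{prop:nec}
If \eqref{eq:test} fails, then adding the lottery $(\frac1n,\dots,\frac1n)$ at a price slightly below $p$ strictly raises the revenue of uniform pricing.
\end{prop}

\begin{prop}\label{prop:suff}
Uniform pricing is optimal if the following conditions hold for some measurable $\kappa:[p,b)\to[0,\infty)$.
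\begin{enumerate}
\item[(i)] Either $S\ge0$ everywhere, or $S\ge0$ on $(a,p)^n$ and $S$ is nonincreasing in each coordinate.
\item[(ii)] $1-\rho(x)/\rho(t)\le\kappa(t)(t-x)$ whenever $p\le t<b$ and $a<x\le t$.
\item[(iii)] $\int_s^b(h-\kappa H)\rho^{1-n}\,dt\ge0$ for all $s\in[p,b)$.
\end{enumerate}
\end{prop}

Condition (i) reduces any deviation to a nonincreasing function of the gaps between the highest value $t$ and the other values. Condition (ii) bounds the gain from such a deviation by $\int(\kappa H-h)D\,dt$, where $D(t)\ge0$ is its expected efficiency loss at level $t$. Log-concavity forces $\rho^{n-1}D$ to be nondecreasing, so a deviation that distorts the choices of low types must also distort those of high types. Condition (iii) says that the loss on the latter prevails. For admissible $F$ we take $\kappa=\rho'/\rho$, and (iii) becomes exactly \eqref{eq:test}. The proofs are in Appendices \ref{app:suff} and \ref{app:general}.

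\section{The results for three $U[c,c+1]$ items}\label{sec:three}
\subsection{The optimal mechanism}
Let $n=3$ and let the values be i.i.d.\ $U[c,c+1]$. Condition \eqref{eq:test} holds exactly when $c\le c_3^*=(11-\sqrt{33})/4\approx1.31$, so assume $c>c_3^*$. For $\theta\in[0,\frac12]$, $q\in[0,\frac13]$ and $\delta\in[0,1]$, consider the menu containing all permutations of the following offers.
\begin{center}
\begin{tabular}{ll}
\toprule
Lottery & Price\\
\midrule
$(1,0,0)$ & $c+\theta$\\
$(1-q,q,0)$ & $c+\theta-q(\delta-\frac12)$\\
$(1-2q,q,q)$ & $c+\theta-q\delta$\\
\bottomrule
\end{tabular}
\end{center}
The second row can be deleted when $\delta\le\frac12$. To select the parameters, define
\begin{gather*}
\pi(\ell)=\theta-q(\delta-\ell)_+,\qquad e(\ell)=c-3+4\pi(\ell),\\
m(r,\ell)=\begin{cases}e(\ell)&\text{if }r<\pi(\ell),\\4r-3&\text{otherwise,}\end{cases}
\qquad M(\ell)=\int_{\ell/2}^{\min(\ell,1/2)}m(r,\ell)\,dr .
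\end{gather*}
The first-order conditions for the revenue of the menu are the piecewise algebraic relations
\begin{gather}
\int_0^\delta M=0,\qquad\int_\delta^1M=-\frac1{24},\label{eq:balance}\\
\int_0^\delta(\delta-\ell)M(\ell)\,d\ell\ge0,\quad\text{with equality if }q<\tfrac13.\label{eq:moment}
\end{gather}

\begin{thm}\label{thm:three}
For every $c>c_3^*$, the system \eqref{eq:balance}--\eqref{eq:moment} has a solution with $0<\theta<\frac12$, $0<q\le\frac13$ and $0<\delta<1$. For each such solution the menu is optimal among all mechanisms. If $\delta>\frac12$, then $q=\frac13$.
\end{thm}

The menu therefore needs at most six offers if $\delta\le\frac12$, and ten otherwise. For large $c$ the price differences no longer depend on $c$.

\begin{cor}\label{cor:large}
Let $c\ge6.5$ and let $\xi>0$ solve $4\xi^3+9c\xi^2=6$. It is optimal to sell $(\frac13,\frac13,\frac13)$ at $c+\xi/3$, each permutation of $(\frac23,\frac13,0)$ for $1/6$ more than that, and each item for $(3-\sqrt3)/6$ more than that.
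\end{cor}

\subsection{Proof sketch}
Let $v$ and $r$ be the gaps from the highest value to the second and third values, and let $\ell=r+v$. A deviation changes the utility of the highest type with these gaps by some amount $w(r,v)$. Its gain is at most $6\int wm$. The region $r>\frac12$ is handled by monotonicity, because $4r-3$ integrates to zero over $[\frac12,1]$.

In the remaining region, symmetry and convexity let us replace $w$ on each segment $r+v=\ell$ by one number. We use either its average on the segment or its value where $m$ changes sign. The average is convex in $\ell$ but is useful only for $\ell\le\frac12$. The value at the sign change is monotone in $\ell$ when $q=\frac13$. Lemma \ref{lem:cases} shows that these two devices cover every solution of the system. The full proof is in Appendices \ref{app:reduction}--\ref{app:opt}.

\section{Conclusion}
For admissible distributions, one inequality decides whether uniform pricing is optimal for any number of items. For three uniform items, the optimal mechanism is now known for every $c\ge0$. We have not determined the optimal mechanism for $n\ge4$ and $c>c_n^*$. Nor do we have an exact test for fixed $n$ and an arbitrary log-concave density. By Proposition \ref{prop:counter}, such a test must involve more than the equal-probability lottery at a small discount.

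\section{Appendix}
\subsection{Proofs of Propositions \ref{prop:nec} and \ref{prop:suff}}\label{app:suff}
\begin{proof}[Proof of Proposition \ref{prop:nec}]
Offer the lottery at $p-s$. The new buyers have $x_j<p$ for all $j$ and $\sum_j(p-x_j)<ns$. They fill a simplex of volume $(ns)^n/n!$, and each pays $p-s$. An existing buyer with highest value $x_i$ switches if $\sum_{j\ne i}(x_i-x_j)<ns$, and then pays $s$ less. For each $i$ and each $x_i\ge p$, these types fill a simplex of volume $(ns)^{n-1}/(n-1)!$. Since $g$ is uniformly continuous, revenue changes by
\[
\frac{(ns)^n}{n!}\Big(p\,g(p,\dots,p)-n\int_p^bg(t,\dots,t)\,dt+o(1)\Big)
\]
as $s\downarrow0$. This is positive for small $s$ if \eqref{eq:test} fails.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:suff}]
Take any mechanism and let $w(x)=u(x)-(\max x-p)_+$. By \eqref{eq:rev} we must show $\int w\,d\mu\le0$. On $\{\max x<p\}$ we have $w\ge0$ and $\mu\le0$. Up to $|\mu|$-null sets, the rest of $X$ is partitioned by the sets $W_i=\{x_i=\max x\ge p\}$. Fix $i$ and use the coordinates $t=x_i$ and $y_j=t-x_j$ for $j\ne i$. By \eqref{eq:ic}, $w(t,y)$ is nonincreasing in $t$ and in each $y_j$.

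\emph{Step 1: removing the dependence on $t$.} Let $\tau(y)$ be the supremum of those $t\in(a+\max y,b)$ with $S(t,y)\ge0$, and let $\tau(y)=a+\max y$ if there are none. By (i), $\tau\ge p$ and $\tau$ is nondecreasing. Moreover $S\ge0$ for $t<\tau(y)$ and $S<0$ for $t>\tau(y)$. The function $\omega(y)=w(\tau(y),y)$ is therefore bounded and nonincreasing. For $t<\tau(y)$ and on the lower faces we have $w\ge\omega$ and $\mu\le0$. For $t>\tau(y)$ and on the upper face we have $w\le\omega$ and $\mu\ge0$. Hence $\int_{W_i}w\,d\mu\le\int_{W_i}\omega\,d\mu$.

It remains to prove $\int_{W_i}\omega\,d\mu\le0$ for every bounded nonincreasing $\omega$. The image of $|\mu|$ on $W_i$ under $x\mapsto y$ is absolutely continuous. Extending $\omega$ monotonically to $\mathbb R^{n-1}$ and mollifying, we may thus assume that $\omega$ is smooth.

\emph{Step 2: constant-quantile paths.} Let the $U_j$, $j\ne i$, be independent and uniform on $(0,1)$. Put
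\[
Y_j(t)=t-F^{-1}\big(U_j^{1/\alpha_j}F(t)\big),\qquad \psi(t)=\E\,\omega(Y(t)),\qquad D(t)=-\E\big[Y(t)\cdot\nabla\omega(Y(t))\big]\ge0 .
\]
The vector $Y(t)$ has the conditional law of $y$ given $x_i=\max x=t$, and this event has density $\alpha_ih(t)$. Differentiation and (ii) give
\[
0\le Y_j'(t)=1-\frac{\rho(t-Y_j(t))}{\rho(t)}\le\kappa(t)Y_j(t).
\]
Hence $-\psi'\le\kappa D$.

Apply the divergence theorem to the field $\omega g\,x$ on $W_i$. It has no flux through the faces $x_j=x_i$, and $x\cdot\nabla_x\omega=y\cdot\nabla\omega$. Integrating by parts in $t$ and using \eqref{eq:foc}, we obtain
\begin{equation}\label{eq:flow}
\frac1{\alpha_i}\int_{W_i}\omega\,d\mu=ph(p)\psi(p)-\int_p^bh(\psi+D)=-\int_p^b(H\psi'+hD)\le\int_p^b(\kappa H-h)D .
\end{equation}

\emph{Step 3: comparing levels.} Extend $f_j$ by zero below $a$. Since $F(t)^{\alpha_j}=\rho(t)f_j(t)/\alpha_j$,
\[
\rho(t)^{n-1}D(t)=\int_{y\ge0}\big(-y\cdot\nabla\omega(y)\big)\prod_{j\ne i}\frac{\alpha_jf_j(t-y_j)}{f_j(t)}\,dy .
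\]
Each ratio is nondecreasing in $t$ by log-concavity. So $\rho^{n-1}D$ is nonnegative and nondecreasing, and is almost everywhere a positive mixture of indicators of intervals $(s,b)$. Tonelli's theorem and (iii) give $\int_p^b\kappa HD\le\int_p^bhD<\infty$. Thus \eqref{eq:flow} is nonpositive.
\end{proof}

\subsection{Omitted proofs in Section \ref{sec:general}}\label{app:general}
We use two facts. First, log-concavity gives $\phi(t)\le\phi(p)\exp\big((t-p)\phi'(p)/\phi(p)\big)$, and $p\phi'(p)/\phi(p)=\sum_j\varepsilon_j(p)$. Integrating this bound shows that
\begin{equation}\label{eq:elastic}
\text{\eqref{eq:test} implies }\ \sum_j\varepsilon_j(p)\ge-n .
\end{equation}
Second, $(H\rho^{1-n})'=-\phi-(n-1)H\rho'\rho^{-n}$ and $H\rho^{1-n}\to0$ at $b$. Therefore
\begin{equation}\label{eq:parts}
(n-1)\int_s^bH\rho'\rho^{-n}=H(s)\rho(s)^{1-n}-\int_s^b\phi .
\end{equation}
By \eqref{eq:foc}, $H(p)\rho(p)^{1-n}=p\phi(p)$.

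\begin{proof}[Proof of Theorem \ref{thm:test}]
Necessity is Proposition \ref{prop:nec}. Assume \eqref{eq:test}. We verify the conditions of Proposition \ref{prop:suff} with $\kappa=\rho'/\rho$. Condition (ii) follows from the convexity of $\rho$.

Near $a$, the density is either nondecreasing or bounded away from zero, so $\rho(a+)=0$. By convexity $\rho(x)/(x-a)$ is nondecreasing, and hence $x/\rho(x)$ is nonincreasing. On the initial interval where $f'\ge0$, the elasticity $xf'/f=(1-\rho')\,x/\rho$ is a product of nonnegative nonincreasing functions. Where $f'<0$, it is negative and nonincreasing by log-concavity. So each $\varepsilon_j=xf'/f+(\alpha_j-1)x/\rho$ is nonincreasing. With \eqref{eq:elastic} this gives $S\ge1$ on $(a,p)^n$, which proves (i).

Let $C(s)$ be the integral in (iii). By \eqref{eq:parts},
\begin{equation}\label{eq:C}
(n-1)C(s)=n\int_s^b\phi-H(s)\rho(s)^{1-n},
\end{equation}
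so \eqref{eq:test} says $C(p)\ge0$. Since $C'=(H\rho)'\rho^{-n}$, the function $C$ is single-peaked. As $C(b-)=0$, it follows that $C\ge0$ on $[p,b)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:shift}]
Compute $h$, $H$ and $C$ for the unshifted distribution. The best uniform price is $c+s$, where $c=H(s)/h(s)-s$. So $s$ is continuous and decreasing in $c$, and tends to $0$ as $c\to\infty$. By Theorem \ref{thm:test}, uniform pricing is optimal if and only if $C(s)\ge0$. The function $C$ is continuous and single-peaked, with $C(b-)=0$ and, by \eqref{eq:C}, $C(0+)=-\infty$. Hence $\{C\ge0\}$ is empty or an interval $[s^*,b)$ with $s^*>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:examples}]
We can write $f(x)\propto x^\nu\exp(-\sum_{k\ge1}\gamma_kx^k)$ with all $\gamma_k\ge0$. Then
\[
\rho(x)=x\int_0^1s^\nu\exp\Big(\sum_k\gamma_k(1-s^k)x^k\Big)ds
\]
is a power series with nonnegative coefficients, so it is convex.

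Fix $\lambda>0$ and let $N=HF-\lambda f$. We must show that $\{N>0\}=\{H\rho>\lambda\}$ is an interval. We have
\[
(N'/f)'=\lambda\chi-(A+1)h,\qquad\text{where }\chi=-(\ln f)''=\frac{\nu}{x^2}+\frac{\nu'}{(b-x)^2}+2\gamma'.
\]
The function $\chi$ is zero or log-convex, and $h$ is log-concave. So the successive signs of $(N'/f)'$ form a subsequence of $(+,-,+)$, and those of $N'$ form a subsequence of $(-,+,-,+)$. Since $N\le0$ at both endpoints, $N\le0$ during the first and last of these four phases. During the middle two it is single-peaked.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many}]
Here $A=n$ and $\phi=f^n$. The revenue of any fixed price below $b$ tends to that price, so $p\to b$. If $\varepsilon_b<-1$, then \eqref{eq:elastic} shows that \eqref{eq:test} fails for large $n$, and Proposition \ref{prop:nec} applies.

Let $\varepsilon_b>-1$. Put $\lambda=\varepsilon_b/b$ and $\gamma=\max(0,-\lambda)<1/b$. Then $f'/f\ge\lambda\ge-\gamma$ everywhere. This gives $f(b)>0$ and $S>0$, so (i) holds. Also $\rho'=1-\rho f'/f\le1+\gamma\rho$ and $\rho$ is nondecreasing, so (ii) holds with $\kappa=1/\rho+\gamma$. Since $\kappa H/h$ is nonincreasing, the integrand in (iii) can change sign only from negative to positive. It therefore suffices to check (iii) at $s=p$.

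We have $f(b)>\lambda$, because for $\lambda>0$ we get $1\le f(b)\int_a^be^{-\lambda(b-x)}dx<f(b)/\lambda$. Hence, as $t\uparrow b$, the ratio $\kappa\rho/\rho'$ tends to $K=(f(b)+\gamma)/(f(b)-\lambda)<\infty$. If $\gamma>0$, then $K=1$. By \eqref{eq:parts} and $f'/f\ge-\gamma$,
\[
n\int_p^b\kappa H\rho^{1-n}\le(Kb+o(1))f(p)^n,\qquad n\int_p^bf^n\ge f(p)^n\int_0^{n(b-p)}e^{-\gamma s}ds .
\]
By \eqref{eq:foc}, $F(p)^{-n}=1+np/\rho(p)\to\infty$. As $f$ is bounded, this forces $n(b-p)\to\infty$. The last integral thus tends to $1/\gamma>Kb$, where $1/0=\infty$. So (iii) holds for large $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Since $F(3)=\frac15$ and $f(3)=\frac45$, equation \eqref{eq:foc} gives $p=3$. Also $\int_3^bf^2=\frac32f(3)^2$, so \eqref{eq:test} holds with equality. Let $d=\ln\frac43$, and add the lotteries $(1-q,q)$ and $(q,1-q)$ at the price $3-qd$. A buyer whose values differ by $y<d$ now takes a lottery whenever her higher value exceeds $3-q(d-y)$. Other buyers are unaffected. As $q\downarrow0$, revenue changes by
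\[
2q\int_0^d\Big(3(d-y)f(3)^2-d\int_3^bf^2\Big)e^{-y}dy+o(q)=3qf(3)^2\int_0^d(d-2y)e^{-y}dy+o(q).
\]
The last integral is positive because $e^{-y}$ is strictly decreasing.
\end{proof}

\subsection{Proof of Theorem \ref{thm:three}: reduction and existence}\label{app:reduction}
Subtract $c$ from each coordinate, so that $u$ is defined on $[0,1]^3$. Averaging over permutations of the items preserves revenue, so we may assume that $u$ is symmetric. Write an ordered type as $(t,t-v,t-r)$, where $(r,v)\in\Omega=\{0\le v\le r\le1\}$ and $r\le t\le1$. We write $\ell=r+v$ and regard $m$ as a function on $\Omega$.

Let $\eta(r,v)=1-u(1,1-v,1-r)$. This function is concave, symmetric and nondecreasing on $[0,1]^2$. For two points of $\Omega$ it also satisfies
\begin{equation}\label{eq:schur}
\eta(r',v')\le\eta(r,v)+\frac{\ell'-\ell}3\qquad\text{if }0\le v'-v\le2(r'-r).
\end{equation}
Indeed, with $s=(\ell'-\ell)/3$, the vector $(1,1-v',1-r')$ majorizes $(1-s,1-v-s,1-r-s)$. The symmetric convex function $u$ is thus at least as large at the first vector as at the second, where it is at least $u(1,1-v,1-r)-s$ by \eqref{eq:ic}.

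By \eqref{eq:ic} and $u\ge0$, the utility of the ordered type is at least $(t-\eta(r,v))_+$. So \eqref{eq:rev} gives
\[
\Rev(u)\le6\int_\Omega\Phi(\eta(r,v),r)\,dr\,dv,\qquad
\Phi(\eta,r)=(c+1)(1-\eta)-c(r-\eta)_+-4\int_r^1(t-\eta)_+\,dt .
\]
Equality holds for our menu, whose utility is $u^*=(t-\eta^*)_+$ with
\[
\eta^*(r,v)=\pi\big(\min(r,\tfrac12)+\min(v,\tfrac12)\big).
\]
The function $\Phi$ is concave in $\eta$, and $-\partial_\eta\Phi(\eta^*,r)=m$ almost everywhere. Therefore
\begin{equation}\label{eq:gain}
\Rev(u)-\Rev(u^*)\le6\int_\Omega wm,\qquad w=\eta^*-\eta .
\end{equation}
For $r>\frac12$ we have $m=4r-3$, and
\begin{equation}\label{eq:tail}
\int_s^1(4r-3)\,dr=(1-s)(2s-1),\qquad\int_{1/2}^1(1-s)(2s-1)\,ds=\frac1{24}.
\end{equation}
It follows that $\int_\Omega m=\int_0^1M+\frac1{24}$. Since $\int_\Omega(4r-3)=-\frac16$, we also have
\begin{equation}\label{eq:total}
\int_0^1M+\frac1{24}=\int_{\{r<\eta^*\}}\big(c+4(\eta^*-r)\big)-\frac16 .
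\end{equation}

\begin{lem}\label{lem:exist}
The system \eqref{eq:balance}--\eqref{eq:moment} has a solution with $0<\theta<\frac12$, $0<q\le\frac13$ and $0<\delta<1$.
\end{lem}
\begin{proof}
Maximize the revenue of the menu over $[0,\frac12]\times[0,\frac13]\times[0,1]$. The best uniform price $c+\theta$ solves $4\theta^3+3c\theta^2=1$, so it has $\theta<\frac12$. By Proposition \ref{prop:nec} it is improved by taking $q=\frac13$ and a small $\delta$. Hence the maximizer has $q\delta>0$.

By \eqref{eq:tail}, a one-sided variation of the parameters changes revenue at the rate $-6(\int_0^1\dot\pi M+\dot\theta/24)$, where dots denote rates of change. If $\theta=0$, then \eqref{eq:total} shows that raising $\theta$ is profitable. So $\theta>0$. The variation $(\dot\theta,\dot q,\dot\delta)=(-q,0,-1)$ now gives $\int_\delta^1M\le-\frac1{24}$. This excludes $\delta=1$. It also excludes $\theta=\frac12$, for which $M\ge0$ on $[\delta,1]$. The first-order conditions in $\delta$ and $\theta$ give \eqref{eq:balance}, and the one in $q$ gives \eqref{eq:moment}.
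\end{proof}

\subsection{Proof of Theorem \ref{thm:three}: properties of a solution}\label{app:signs}
Fix parameters in the ranges of Lemma \ref{lem:exist} that satisfy \eqref{eq:balance}. We have $e(\delta)>0$ and $\pi(0)>0$, since otherwise $M<0$ on $(0,\delta)$. Let $\ell_1\in(0,\frac12)$ be the unique solution of $\pi(\ell)=\ell$. Then $M(\ell)=e(\ell)\ell/2$ for $\ell\le\ell_1$. Let $\ell_0<\delta$ be the zero of $e$ if $e(0)<0$, and let $\ell_0=0$ otherwise.

\begin{lem}\label{lem:half}
If $\delta>\frac12$, then $\theta<\frac5{12}$ and $M\le0$ on $[\frac12,\delta]$.
\end{lem}
\begin{proof}
If $\theta\ge\frac5{12}$, then $-\int_\delta^1M\le\int_{5/12}^{1/2}(3-4r)(2r-\frac12)\,dr<\frac1{24}$, because the integrand is below $\frac12$. This contradicts \eqref{eq:balance}.

Suppose $M(\bar\ell)>0$ for some $\bar\ell\in[\frac12,\delta]$. Put $t=\pi(\bar\ell)$ and $z=\bar\ell/t-1$. Then $t>\bar\ell/2$, so $\frac14<t<\frac5{12}$ and $\frac1{2t}-1\le z<1$. The assumption reads
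\begin{equation}\label{eq:Mpos}
(c-3+4t)\,t(1-z)/2>(1-t)(1-2t).
\end{equation}
For $r\le\frac12$, the function $\eta^*-r$ is at least the concave function $t-(\bar\ell-\ell)_+/3-r$. The latter is positive on a convex subset of $\Omega$ of area $t^2(2-z^2)/4$, and exceeds $t/3$ at the origin. By comparison with a cone, its average on that set is at least $t/9$. So \eqref{eq:balance} and \eqref{eq:total} give $(c+\frac49t)\,t^2(2-z^2)\le\frac23$.

Put $k_1=t^2(3-\frac{32}9t)$ and $k_2=2t(1-t)(1-2t)$. On our range $k_1<0.27$ and $k_2>0.08$, so $k_1\le4k_2$. Using \eqref{eq:Mpos}, then $1/(1-z)\ge4z$, and then $z\ge\frac1{2t}-1$, we get
\begin{align*}
\frac23&>\Big(k_1+\frac{k_2}{1-z}\Big)(2-z^2)=2(k_1+k_2)+z\Big(k_2+\frac{k_2}{1-z}-k_1z\Big)\\
&\ge2(k_1+k_2)+k_2z\ge1-t+2t^2-\frac{28}9t^3 .
\end{align*}
The last polynomial is decreasing and exceeds $0.7$ at $t=\frac5{12}$, a contradiction.
\end{proof}

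\begin{lem}\label{lem:signs}
We have $\ell_0<\ell_1$, and there is $\ell_2\in(\ell_0,\delta]$ such that $M>0$ on $(\ell_0,\ell_2)$ and $M\le0$ on $[0,\ell_0]\cup(\ell_2,\delta]$. If \eqref{eq:moment} also holds, then $\ell_1<\ell_2<\delta$ and $M\le0$ on $[\delta,1]$.
\end{lem}
\begin{proof}
Clearly $M<0$ on $(0,\ell_0)$, and $M\le0$ wherever $\pi(\ell)\le\ell/2$. If $\max(\ell_0,\ell_1)<\ell<\min(\delta,\frac12)$ and $\pi(\ell)>\ell/2$, then
\[
M'(\ell)=(4-2q)\ell-3+3q-(\tfrac12-q)e(\ell)\le2q-1<0 .
\]
If $\ell_0\ge\ell_1$, these facts and Lemma \ref{lem:half} give $\int_0^\delta M<0$. So $\ell_0<\ell_1$ and $M>0$ on $(\ell_0,\ell_1]$. The same facts now give the stated sign pattern.

If $\ell_2=\delta$, then $\int_0^\delta(\delta-\ell)M=\int_0^\delta(\ell_0-\ell)M<0$. Under \eqref{eq:moment} we therefore have $\ell_2<\delta$, and so $\ell_1<\ell_2$ and $M(\delta)\le0$. In particular $\theta<\delta$. As $\ell$ increases from $\delta$ while $\ell\le2\theta$, the interval $[\ell/2,\theta]$ on which $m>0$ shrinks, and the interval $[\theta,\min(\ell,\frac12)]$ on which $m<0$ does not. So $M(\ell)\le M(\delta)$ there. For $\ell\ge2\theta$ we already know $M\le0$.
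\end{proof}

From now on, assume \eqref{eq:moment} as well.

\begin{lem}\label{lem:cases}
\textup{(a)} If $e(\ell_1/2)\ge0$, then $q=\frac13$.
\textup{(b)} If $e(\ell_1/2)<0$, then $\delta\le\frac12$ and $\ell-\pi(\ell)\le0.3\ell$ on $[0,\delta]$.
\end{lem}
\begin{proof}
(a) Since $e$ is affine and strictly increasing on $[0,\ell_1]$,
\begin{equation}\label{eq:first}
\int_0^{\ell_1}(\ell_1-\ell)M=\frac{\ell_1^3}{12}\,e(\ell_1/2)\ge0,\qquad M_1:=\int_0^{\ell_1}M=\frac{\ell_1^2}4\,e(2\ell_1/3)>0 .
\end{equation}
By \eqref{eq:balance} and Lemma \ref{lem:signs}, $\int_0^\delta(\delta-\ell)M=\int_0^\delta(\ell_2-\ell)M\ge(\ell_2-\ell_1)M_1>0$. So $q=\frac13$ by \eqref{eq:moment}.

(b) Put $L=\min(\delta,\frac12)$, $d=L-\ell_1$ and $\sigma=L-\pi(L)=(1-q)d$. By Lemma \ref{lem:half}, $\int_0^LM\ge0$. On $\{\ell\le L\}$ we have $m\le4q(\ell-\ell_1/2)-\mathbf 1\{r>\pi(\ell)\}$. Suppose $\sigma\ge0.3L$. Then $\{r>\pi(\ell),\,\ell\le L\}$ contains the interior of the triangle with $(\ell,v)$-vertices $(\ell_1,0)$, $(L,0)$ and $(L,0.3L)$. Hence
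\[
\int_0^LM\le qL^2\Big(\frac L6+\frac d2\Big)-0.15Ld\le L^2d\Big(\frac{q(1-q)}{1.8}+\frac q2\Big)-0.15Ld<0,
\]
where the last step uses $q\le\frac13$ and $L\le\frac12$. So $\sigma<0.3L$. Since $\pi(\ell)/\ell$ is decreasing, $\ell-\pi(\ell)\le0.3\ell$ on $[0,L]$.

It remains to exclude $\delta>\frac12$. In that case $L=\frac12$, and $\frac1{12}<\sigma<0.15$ by Lemma \ref{lem:half}. Write $\bar e=e(\frac12)$ and $B=c-\frac43\sigma=1+\bar e+\frac83\sigma$. The set $\{r>\pi(\ell),\,\ell\le\frac12\}$ is a triangle of area $\sigma d/2$, on which $e(\ell)-m$ has average $B$. Thus $\int_0^{1/2}M=\frac1{16}(\bar e-\frac23q)-\frac12\sigma dB$, and therefore
\begin{equation}\label{eq:n1}
\bar e\ge\frac23q+\frac{8\sigma^2B}{1-q}>0.
\end{equation}
The hypothesis $e(\ell_1/2)<0$ says $\bar e<q(1+2d)$. Combining it with \eqref{eq:n1} and dividing by $d$ gives
\begin{equation}\label{eq:n2}
8\sigma B<\frac{q(1-q)}{3\sigma}+2q .
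\end{equation}
By \eqref{eq:balance} we also have $\int_{1/2}^1M\le-\frac1{24}$. Replacing $\pi$ by the constant $\frac12-\sigma$ on $[\frac12,1]$ can only lower $m$. Integrating after this replacement gives
\begin{equation}\label{eq:n3}
\bar e\,(1-4\sigma)^2\le8\sigma-\frac{128}3\sigma^3-\frac23 .
\end{equation}
These three inequalities are incompatible. On our ranges, the right side of \eqref{eq:n2} increases in $q$ and decreases in $\sigma$. So lower bounds on $\sigma$ and $\bar e$ give a lower bound on $q$ by \eqref{eq:n2}, and then a new one on $\bar e$ by \eqref{eq:n1}. The left side of \eqref{eq:n3} decreases in $\sigma$ and the right side increases, which gives a new lower bound on $\sigma$. Substitution yields the following rows in turn.
\begin{center}
\begin{tabular}{ccccc}
\toprule
Given $\sigma>$ & Given $\bar e>$ & By \eqref{eq:n2}, $q>$ & By \eqref{eq:n1}, $\bar e>$ & By \eqref{eq:n3}, $\sigma>$\\
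\midrule
$1/12$ & $0$ & $0.15$ & $0.17$ & $0.096$\\
$0.096$ & $0.17$ & $0.23$ & $0.28$ & $0.101$\\
$0.101$ & $0.28$ & $0.28$ & $0.36$ & $0.104$\\
$0.104$ & $0.36$ & $0.32$ & $0.42$ & \\
\bottomrule
\end{tabular}
\end{center}
With $\sigma>0.104$ and $\bar e>0.42$, the left side of \eqref{eq:n2} exceeds $1.41$. Its right side is below $1.38$ because $q\le\frac13$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:three}: optimality}\label{app:opt}
Lemma \ref{lem:exist} gives existence, and Lemma \ref{lem:cases} shows that $\delta>\frac12$ implies $q=\frac13$. By \eqref{eq:gain}, it remains to prove $\int_\Omega wm\le0$.

Let $I_\ell$ be the segment $\{r+v=\ell,\ \ell/2\le r\le\min(\ell,\frac12)\}$. On it $\eta^*$ is constant. Since $\eta$ is symmetric and concave, $w$ is nondecreasing in $r$ along $I_\ell$. Let $\hat w(\ell)$ be the value of $w$ at the point of $I_\ell$ whose $r$-coordinate is closest to $\pi(\ell)$. For $\ell\ge\ell_1$, the function $m$ is positive before this point and negative after it. So
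\begin{equation}\label{eq:hat}
\int_{I_\ell}wm\,dr\le\hat w(\ell)M(\ell)\qquad(\ell\ge\ell_1).
\end{equation}

\emph{Step 1: the region where $r>\frac12$ or $\ell>\delta$.} Put $w_0=w(\frac12,\frac12)$. For $r\ge\frac12$, the function $w$ is nonincreasing in $r$, and the tail integrals in \eqref{eq:tail} are nonnegative. Hence $\int_s^1wm\,dr\le w(s,v)(1-s)(2s-1)$ for $s=\max(v,\frac12)$. This bound is zero if $v\le\frac12$. For $v>\frac12$ we have $w(v,v)\le w_0$. So the region $r>\frac12$ contributes at most $w_0/24$.

For $\ell\ge\delta$ we have $\eta^*=\theta$ on $I_\ell$, so $\hat w(\ell)\ge w_0$. Also $M(\ell)\le0$ by Lemma \ref{lem:signs}. By \eqref{eq:hat} and \eqref{eq:balance}, these segments contribute at most $-w_0/24$. The total for this step is nonpositive.

\emph{Step 2: the segments $I_\ell$ with $\ell\le\delta$.} On their union $\eta^*$ is affine, so $w$ is convex. For $\ell\le\min(\delta,\frac12)$, the average of $w$ on $I_\ell$ is
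\[
\bar w(\ell)=\int_0^1w\big(\ell(1-z/2),\,\ell z/2\big)\,dz ,
\]
which is convex in $\ell$. If $q=\frac13$, then \eqref{eq:schur} shows that $w$ is nondecreasing in every direction $(\Delta r,\Delta v)$ with $0\le\Delta v\le2\Delta r$. In that case $\bar w$ is nondecreasing. So is $\hat w$ on $[\ell_1,\delta]$, because the point that defines it moves in the direction $(1,2)$ or $(1,1)$.

Suppose first that $e(\ell_1/2)\ge0$, so that $q=\frac13$. For $\ell\le\ell_1$, the function $m$ is constant on $I_\ell$. Let $P$ be the affine function that agrees with $\bar w$ at $\ell_0$ and $\ell_1$. Then $P'\ge0$, and convexity gives $(\bar w-P)M\le0$ on $[0,\ell_1]$. By \eqref{eq:first}, these segments contribute
\[
\int_0^{\ell_1}\bar wM\le P(\ell_1)M_1-P'\int_0^{\ell_1}(\ell_1-\ell)M\le\bar w(\ell_1)M_1\le\hat w(\ell_2)M_1 .
\]
The last step uses that $\hat w(\ell_1)$ is the maximum of $w$ on $I_{\ell_1}$. By \eqref{eq:hat}, Lemma \ref{lem:signs} and the monotonicity of $\hat w$, the segments with $\ell_1\le\ell\le\delta$ contribute at most $\hat w(\ell_2)\int_{\ell_1}^\delta M=-\hat w(\ell_2)M_1$. The sum is nonpositive.

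Suppose now that $e(\ell_1/2)<0$, so that $\delta\le\frac12$. We claim that $\int_{I_\ell}wm\,dr\le\bar w(\ell)M(\ell)$ for all $\ell\le\delta$. Equality holds for $\ell\le\ell_1$. For $\ell>\ell_1$, let $s=\ell-\pi(\ell)\le0.3\ell\le0.15$, and let $\bar m$ be the average of $m$ on $I_\ell$. Since $c>1.3$, we have $e(\ell)-(4\ell-3)=c-4s>0.7$, and
\[
\frac\ell2\big(\bar m-(4\ell-3)\big)=(c-4s)\Big(\frac\ell2-s\Big)-2s^2\ge0.7\cdot\frac23s-0.3s\ge0 .
\]
Thus $4\ell-3\le\bar m\le e(\ell)$. So $m-\bar m$ is nonnegative for $r<\pi(\ell)$ and nonpositive for $r>\pi(\ell)$. Its integral is zero and $w$ is nondecreasing along $I_\ell$, which proves the claim.

Let $P$ be the affine function that agrees with $\bar w$ at $\ell_0$ and $\ell_2$. By convexity, Lemma \ref{lem:signs} and \eqref{eq:balance},
\[
\int_0^\delta\bar wM\le\int_0^\delta PM=-P'\int_0^\delta(\delta-\ell)M .
\]
If $q<\frac13$, the right side is zero by \eqref{eq:moment}. If $q=\frac13$, then $P'\ge0$ and the right side is nonpositive. This proves Theorem \ref{thm:three}.\qed

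\begin{proof}[Proof of Corollary \ref{cor:large}]
Take $q=\frac13$, $\delta=(3-\sqrt3)/2$ and $\theta=(\xi+\delta)/3$. For $c\ge6.5$ we have $\xi\le\delta/2$, and so $\theta\le\delta/2$. Therefore
\[
\int_\delta^1M=\int_{\delta/2}^{1/2}(4r-3)(2r-\delta)\,dr=-\frac{(1-\delta)^2}4-\frac{(1-\delta)^3}6=-\frac1{24}.
\]
The set $\{r<\eta^*\}$ is the triangle with vertices $(0,0)$, $(\xi/2,0)$ and $(\xi,\xi)$. The right side of \eqref{eq:total} is thus $(c+\frac49\xi)\xi^2/4-\frac16=0$, and \eqref{eq:balance} holds. Since $e>0$, we have $\ell_0=0$. The first part of Lemma \ref{lem:signs} now gives $\int_0^\delta(\delta-\ell)M=\int_0^\delta(\ell_2-\ell)M\ge0$. So \eqref{eq:moment} holds and Theorem \ref{thm:three} applies.
\end{proof}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{2em}\setlength{\itemindent}{-2em}\setlength{\itemsep}{0pt}}
\item Bagnoli, M., \& Bergstrom, T. (2005). Log-concave probability and its applications. \emph{Economic Theory}, 26, 445--469.
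\item Basford, J., \& Condorelli, D. (2026). The optimality of the Straight-Jacket Auction. arXiv:2612.34781.
\item Daskalakis, C., Deckelbaum, A., \& Tzamos, C. (2017). Strong duality for a multiple-good monopolist. \emph{Econometrica}, 85, 735--767.
\item Giannakopoulos, Y., \& Koutsoupias, E. (2018). Duality and optimality of auctions for uniform distributions. \emph{SIAM Journal on Computing}, 47, 121--165.
\item Haghpanah, N., \& Hartline, J. (2014). Multi-dimensional virtual values and second-degree price discrimination. arXiv:1404.1341.
\item Haghpanah, N., \& Hartline, J. (2021). When is pure bundling optimal? \emph{Review of Economic Studies}, 88, 1127--1156.
\item Hashimoto, K., Kuwahara, K., \& Nonaka, R. (2025). Selling multiple items to a unit-demand buyer via automated mechanism design. arXiv:2502.10086.
\item Kash, I., \& Frongillo, R. (2016). Optimal auctions with restricted allocations. \emph{Proceedings of the ACM Conference on Economics and Computation}.
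\item Manelli, A., \& Vincent, D. (2006). Bundling as an optimal selling mechanism for a multiple-good monopolist. \emph{Journal of Economic Theory}, 127, 1--35.
\item Pavlov, G. (2011a). Optimal mechanism for selling two goods. \emph{B.E. Journal of Theoretical Economics}, 11(1), Article 3.
\item Pavlov, G. (2011b). A property of solutions to linear monopoly problems. \emph{B.E. Journal of Theoretical Economics}, 11(1), Article 4.
\item Rochet, J.-C. (1985). The taxation principle and multi-time Hamilton--Jacobi equations. \emph{Journal of Mathematical Economics}, 14, 113--128.
\item Thanassoulis, J. (2004). Haggling over substitutes. \emph{Journal of Economic Theory}, 117, 217--245.
\item Thirumulanathan, D., Sundaresan, R., \& Narahari, Y. (2019). On optimal mechanisms in the two-item single-buyer unit-demand setting. \emph{Journal of Mathematical Economics}, 82, 31--60.
\end{list}
\end{document}
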